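\documentclass[10pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\GL}{GL}
\newcommand{\gs}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\fl}[1]{\left\lfloor\tfrac{#1}{2}\right\rfloor}
\newcommand{\ce}[1]{\left\lceil\tfrac{#1}{2}\right\rceil}
\newcommand{\ev}[1]{[#1\text{ even}]}
\newcommand{\od}[1]{[#1\text{ odd}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the Anzahl theorem for disjoint subspaces generating a non-degenerate subspace of a quadratic space}
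\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be any subspace of a non-degenerate quadratic space over a finite field of odd order. De Boeck and Van de Voorde counted the non-singular subspaces of given dimension and type that meet $\pi$ trivially and whose span with $\pi$ is non-singular of given type. We give a short proof of their formulae, for all values of the parameters. Comparing the last row of the Gram matrix of a random complement of $\pi$ with a uniformly random row gives a two-term recursion. Two steps of this recursion give the $q$-analogue of Pascal's rule, and the formulae can then be read off.
\end{abstract}

\section{Introduction}

An \emph{Anzahl theorem} gives the number of subspaces of a finite classical space that lie in a prescribed position. The classical results of this kind are collected in \cite{wan}, and their history is sketched in \cite{dv1}.

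Motivated by recognition algorithms for classical groups, Glasby, Niemeyer and Praeger \cite{gnp,gnp2} asked how often two non-singular subspaces meet trivially and have a non-singular span. They proved lower bounds, and Glasby, Ihringer and Mattheus \cite{gim} sharpened these for complementary subspaces. Exact answers were found by De Boeck and Van de Voorde, first for symplectic and Hermitian forms \cite{dv1} and then for quadratic forms in odd characteristic \cite{dv2}. The main result of \cite{dv2} concerns an arbitrary, possibly singular, subspace $\pi$. It is an explicit formula for the number $\gamma$ of non-singular $k$-spaces $\sigma$ of type $\zeta$ for which $\pi\cap\sigma=0$ and $\pi+\sigma$ is non-singular of type $\eta$. It consists of Theorem~4.22 of that paper, together with Theorems~4.12, 4.15, 4.19 and Corollary~4.16 for the complementary case. (We refer throughout to the arXiv version.) The proof, which is the only one we know of, double counts over non-singular hyperplanes. This produces four recursions, each involving three kinds of hyperplane section of $\pi$, and the formulae are then established by six long calculations with sums of Gaussian coefficients.

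We prove the same result, in Theorem~\ref{th:general}, without counting hyperplanes. The starting point is that the determinant of a bordered matrix $\left(\begin{smallmatrix}G&\mathbf b\\ \mathbf b^{T}&c\end{smallmatrix}\right)$ does not depend on $c$ when $G$ is singular. This leads to a recursion with two terms and monomial coefficients, which we solve directly. Pascal's rule, used once, is the only identity for Gaussian coefficients in the proof. No result of \cite{dv1,dv2} is used. We rely on the basic theory of quadratic forms over $\F_q$, the number of solutions of $Q(x)=c$, and the orders of the orthogonal groups.

Several ingredients have earlier sources. MacWilliams \cite{macw} counted symmetric matrices by bordering them with one row and column at a time. Exchanging random variables one by one for more convenient ones is Lindeberg's method \cite{lind}; see \cite{maples} for a comparison argument of this kind for random matrices over finite fields. Our invariant $w$ is the finite field case of the Weil index \cite{weil}. Two easy steps are taken over from \cite{dv2}: the use of the polarity in Corollary~\ref{cor:keven}, and the reduction to complementary subspaces in Theorem~\ref{th:general}.

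Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:counting} contains the classical counts that we need. The main result is proved in Section~\ref{sec:main}, and Section~\ref{sec:proportion} returns to the proportion studied in \cite{gim,gnp,gnp2}. Appendix~\ref{ap:dictionary}, which is not part of the proof, matches our formulae term by term with those of \cite{dv2}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is an odd prime power and $t=q^{-1}$. The standard facts in this section, as well as Witt's theorem, can be found in \cite[Chapters 7 and 11]{taylor}.

\begin{definition}
A \emph{quadratic space} is a finite-dimensional $\F_q$-vector space $U$ with a symmetric bilinear form $f$; we put $Q(x)=f(x,x)$. It is \emph{$i$-singular} if its radical has dimension $i$, and \emph{non-singular} if $i=0$. A non-singular $d$-space has \emph{type} $0$ if $d$ is odd. If $d$ is even, it has type $1$ when it contains a totally isotropic $\frac d2$-space and type $-1$ otherwise; thus the zero space has type $1$. The type of a singular space is that of its quotient by the radical. The \emph{perp type} of a subspace $\pi$ of a non-singular space is the type of $\pi^\perp$.
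\end{definition}

The following refinement of the type is multiplicative in all dimensions.

\begin{definition}
Let $\theta$ be the quadratic character of $\F_q$, with $\theta(0)=0$, and fix $g\in\mathbb C$ with $g^2=\theta(-1)$. For a quadratic $d$-space $U$ with Gram matrix $G$ we put
\[
w(U)=w(G)=g^{d}\,\theta(\det G).
\]
In particular $w(c)=g\theta(c)$ for $c\in\F_q$, and $w(U)=1$ if $d=0$.
\end{definition}

Clearly $w(U\perp U')=w(U)w(U')$, and $|w(U)|$ is $1$ if $U$ is non-singular and $0$ otherwise. For $d\geq1$ there are two isometry classes of non-singular $d$-spaces, distinguished by $w(U)=\pm g^d$. If $U$ is non-singular and $d$ is even, then $w(U)=\theta((-1)^{d/2}\det G)$ is the type of $U$.

\begin{notation}\label{not:setup}
From now on $V$ is a non-singular $n$-space of type $\eps$, and $\pi\subseteq V$ is an $i$-singular $j$-space with radical $R$, type $\delta$ and perp type $\lambda$. We write
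\[
\pi=R\perp A,\qquad \pi^\perp=R\perp B,\qquad r=\dim A=j-i,\qquad s=\dim B=n-j-i.
\]
\end{notation}

The spaces $A$ and $B$ are non-singular, of types $\delta$ and $\lambda$. The non-singular $2i$-space $(A\perp B)^\perp$ contains the totally isotropic $i$-space $R$, so
\begin{equation}\label{eq:normal}
V=\langle e_1,e_1'\rangle\perp\dots\perp\langle e_i,e_i'\rangle\perp A\perp B,\qquad \pi=\langle e_1,\dots,e_i\rangle\perp A,
\end{equation}
where each $(e_m,e'_m)$ is a \emph{hyperbolic pair}: $Q(e_m)=Q(e_m')=0$ and $f(e_m,e_m')=1$. Hence $w(V)=w(A)w(B)$. It follows that $\lambda=\delta\eps$ unless $n$ and $r$ are both odd.

\begin{definition}\label{def:S}
For integers $a\geq b\geq0$, $d\geq0$ and $\ell$ we put
\[
p_a=\prod_{m=1}^{a}\left(1-t^{2m-1}\right),\qquad u_d=\prod_{m=1}^{\lfloor d/2\rfloor}\left(1-t^{2m}\right),\qquad S(a,b,\ell)=\sum_{m=0}^{b}\gs{b}{m}{t^2}t^{m\ell}p_{a-m}.
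\]
Here $\gs{b}{m}{t^2}=u_{2b}/(u_{2m}u_{2b-2m})$ is the Gaussian coefficient, taken to be $0$ unless $0\leq m\leq b$.
\end{definition}

For $b\geq1$, Pascal's rule reads
\begin{equation}\label{eq:pascal}
\gs{b}{m}{t^2}=t^{2m}\gs{b-1}{m}{t^2}+\gs{b-1}{m-1}{t^2}.
\end{equation}
We write $\E$ for expectation, and $[P]$ for the number that is $1$ if $P$ holds and $0$ otherwise. A term with a factor $0$ is always omitted, even if its other factors are undefined.

\section{Preliminary counting results}\label{sec:counting}

\subsection{Vectors and symmetric matrices}

We quote two classical theorems, rewritten in our notation, and draw one consequence from each.

\begin{theorem}[{\cite[Theorems 6.26 and 6.27]{ln}}]\label{th:values}
Let $U$ be a non-singular $d$-space and let $c\in\F_q$. The proportion of vectors $x\in U$ with $Q(x)=c$ is $t+t^{d/2}w(U)([c=0]-t)$ if $d$ is even, and $t+t^{(d+1)/2}w(U)w(-c)$ if $d$ is odd.
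\end{theorem}

\begin{corollary}\label{cor:values}
Let $x$ be a uniformly random vector of a non-singular $d$-space $U$, and let $\kappa\in\F_q^*$. Then
\begin{align*}
\E|w(\kappa+Q(x))|&=1-t+t^{\frac d2+1}w(U),&\E\,w(\kappa+Q(x))&=t^{\frac d2}w(U)w(\kappa)&&(d\text{ even}),\\
\E|w(\kappa+Q(x))|&=1-t-t^{\frac{d+1}2}w(U)w(\kappa),&\E\,w(\kappa+Q(x))&=-t^{\frac{d+1}2}w(U)&&(d\text{ odd}).
\end{align*}
\end{corollary}
\begin{proof}
The expectations on the left are the probability that $Q(x)\neq-\kappa$. For those on the right, use $\sum_c w(\kappa+c)=0$ and $\sum_c w(-c)w(\kappa+c)=\sum_{c\neq0}\theta(1+\kappa/c)=-1$.
\end{proof}

\begin{theorem}[{\cite[Chapter 11]{taylor}}]\label{th:order}
The isometry group of a non-singular $d$-space $U$ of type $\xi$ has order $|\Orth(U)|=2q^{\binom d2}u_d/(1+\xi t^{d/2})$.
\end{theorem}

The next count is also well known \cite{carlitz,macw}.

\begin{corollary}\label{cor:symmetric}
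A uniformly random symmetric $d\times d$ matrix $G$ over $\F_q$ satisfies $\E|w(G)|=p_{\lceil d/2\rceil}$ and $\E\,w(G)=\ev{d}\,t^{d/2}p_{d/2}$.
\end{corollary}
\begin{proof}
This is trivial for $d=0$. For $d\geq1$ the invertible symmetric matrices form two orbits under congruence, with opposite values of $w$. As $|\GL(d,q)|=q^{d^2}p_{\lceil d/2\rceil}u_d$, Theorem~\ref{th:order} shows that an orbit of type $\xi$ contains a proportion $\frac12p_{\lceil d/2\rceil}(1+\xi t^{d/2})$ of all $q^{\binom{d+1}2}$ symmetric matrices.
\end{proof}

\subsection{\texorpdfstring{Non-singular subspaces through $\pi$}{Non-singular subspaces through a given subspace}}

The following count is needed only to pass from complementary subspaces to the general case.

\begin{lemma}\label{lem:beta}
No non-singular $(j+k)$-space contains $\pi$ if $k<i$. For $i\leq k\leq n-j$, put $d=k-i$, $h=n-j-k$ and
\[
\beta(\nu,\nu')=\frac12\,q^{kh}\,\frac{u_s}{u_du_h}\cdot\frac{(1+\nu t^{d/2})(1+\nu't^{h/2})}{1+\lambda t^{s/2}},
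\]
and consider the non-singular $(j+k)$-spaces $\tau$ with $\pi\subseteq\tau\subseteq V$.
\begin{itemize}
\item[(a)] If $j+k$ is even, then $\beta(\delta\eta,\eps\eta)$ of them have type $\eta\in\{\pm1\}$.
\item[(b)] If $j+k$ is odd and $j-i$ is even, then there are $2\beta(0,0)$ of them.
\item[(c)] If $j+k$ and $j-i$ are odd, then $\pi$ has perp type $\nu\in\{\pm1\}$ inside $\beta(\nu,\lambda\nu)$ of them.
\end{itemize}
\end{lemma}
\begin{proof}
For any subspace $\tau\supseteq\pi$ put $C=\tau\cap B$. As $R^\perp=\pi\perp B$, we have $\tau\cap R^\perp=\pi\perp C$ and $\tau\cap\pi^\perp=R\perp C$. If $\tau$ is non-singular, then $R\cap\tau^\perp=0$, and $C$ is non-singular because $\tau\cap\pi^\perp$ has radical $R$. Conversely, these two conditions make $\tau$ non-singular: a vector in its radical lies in $R\perp C$ and is orthogonal to $C$, so it lies in $R\cap\tau^\perp$.

The condition $R\cap\tau^\perp=0$ means $\tau+R^\perp=V$, and gives $\dim\tau=j+i+\dim C$. So we need $k\geq i$ and $\dim C=d$. For a given non-singular $d$-space $C\subseteq B$, the spaces $\tau$ correspond to the $q^{ih}$ complements of the $h$-space $R^\perp/(\pi\perp C)$ in the $(h+i)$-space $V/(\pi\perp C)$.

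Prescribe $w(C)\in\{\pm g^d\}$ and let $C'=B\cap C^\perp$. The types $\nu$ of $C$ and $\nu'$ of $C'$ are then fixed, since
\[
w(B)=w(C)w(C'),\qquad w(\tau)=w(A)w(C),\qquad w(V)=w(\tau)w(C').
\]
By Witt's theorem there are $|\Orth(B)|/(|\Orth(C)||\Orth(C')|)$ choices for $C$, hence $\beta(\nu,\nu')$ choices for $\tau$ by Theorem~\ref{th:order}. (The prescribed value fails to occur only if it forces a zero space $C$ or $C'$ to have type $-1$, and then $\beta(\nu,\nu')=0$.)

In (a), $\eta$ determines $w(C)$, and since $d\equiv r$ and $h\equiv n\pmod 2$ we get $\nu=\delta\eta$ and $\nu'=\eps\eta$. In (b), $d$ is odd, so $\nu=0$, and the two values of $w(C)$ give values of $\nu'$ with sum $0$. In (c), $d$ is even, $\nu=w(C)$ is the perp type of $\pi$ in $\tau$, and $h\equiv s\pmod 2$ gives $\nu'=\lambda\nu$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{definition}
With $V$ and $\pi$ as in Notation~\ref{not:setup}, $\gamma_{(i,j,\delta,\lambda),(n,\eps),(k,\zeta),\eta}$ is the number of non-singular $k$-spaces $\sigma\subseteq V$ of type $\zeta$ for which $\pi\cap\sigma=0$ and $\pi+\sigma$ is non-singular of type $\eta$.
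\end{definition}

Our formulae will show that this number depends only on the listed parameters. In \cite{dv2} the parameter $\lambda$ is displayed only when $n(j-i)$ is odd; in the other cases it equals $\delta\eps$.

Up to Theorem~\ref{th:general} we take $k=n-j=i+s$, so that $\sigma$ is one of the $q^{jk}$ complements of $\pi$. We keep $A$ fixed and let $i$ and $B$ vary.

\begin{definition}
For $i\geq0$ and a non-singular space $B$, define $V$ and $\pi$ by \eqref{eq:normal}, and let $\sigma$ be a uniformly random complement of $\pi$ in $V$. We put
\[
N_i(B)=\E|w(\sigma)|\qquad\text{and}\qquad D_i(B)=\E\,w(\sigma).
\]
\end{definition}

Thus $N_i(B)$ is the proportion of complements that are non-singular, and $D_i(B)$ records how these are divided between the two isometry classes.

\medskip
\noindent{\bf Structure of the proof}

Lemma~\ref{lem:exchange} is the key step: it removes one dimension from $B$. Applying it twice gives a recursion of Pascal type, which we solve in Lemma~\ref{lem:solution}. This determines $N$ for even $j$ and $D$ for odd $j$. One more application of Lemma~\ref{lem:exchange} supplies the remaining quantities, in Theorems~\ref{th:jeven} and~\ref{th:odd}.

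\begin{lemma}\label{lem:exchange}
We have
\begin{equation}\label{eq:start}
N_i(0)=p_{\lceil i/2\rceil},\qquad D_i(0)=\ev{i}\,t^{i/2}p_{i/2}.
\end{equation}
Let $B^+=B\perp\langle z\rangle$ with $Q(z)\neq0$, and put $v=w(A)w(B)$ and $v_+=w(A)w(B^+)$. If $j=i+\dim A$ is even, then
\begin{equation}\label{eq:even}
N_i(B^+)=N_{i+1}(B)+t^{\frac j2+1}v^{-1}D_i(B),\qquad D_i(B^+)=D_{i+1}(B)+t^{\frac j2}v_+N_i(B).
\end{equation}
If $j$ is odd, then
\begin{equation}\label{eq:odd}
N_i(B^+)=N_{i+1}(B)-t^{\frac{j+1}2}v_+^{-1}D_i(B),\qquad D_i(B^+)=D_{i+1}(B)-t^{\frac{j+1}2}vN_i(B).
\end{equation}
\end{lemma}
\begin{proof}
A uniformly random complement of a subspace is obtained by fixing a basis of the quotient and lifting its vectors independently and uniformly. Let $\sigma=\langle y_1,\dots,y_k\rangle$ be a complement of $\pi$ in $V$ obtained in this way, with Gram matrix $G$. Choose $x\in V$ and $c_0,\dots,c_k\in\F_q$ uniformly, independently of each other and of $\sigma$. Let $x_0$ be the $\pi$-component of $x$ in $V=\pi\oplus\sigma$; it is uniform in $\pi$ and independent of $\sigma$. Put $\kappa=Q(z)$, take a new hyperbolic pair $(e,e')$, and define
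\begin{align*}
\sigma_1&=\langle y_1,\dots,y_k,\ z+x\rangle=\langle y_1,\dots,y_k,\ z+x_0\rangle,\\
\sigma_2&=\langle y_1+c_1e,\dots,y_k+c_ke,\ e'+x_0+c_0e\rangle.
\end{align*}
Then $\sigma_1$ is a uniformly random complement of $\pi$ in $V\perp\langle z\rangle$, so it computes $N_i(B^+)$ and $D_i(B^+)$. Likewise $\sigma_2$ is a uniformly random complement of $\pi\perp\langle e\rangle$ in $V\perp\langle e,e'\rangle$, so it computes $N_{i+1}(B)$ and $D_{i+1}(B)$. Using the first basis for $\sigma_1$, both spaces have a Gram matrix of the form
\[
\begin{pmatrix}G&\mathbf b\\ \mathbf b^T&c\end{pmatrix},\qquad\text{where}\qquad
\begin{array}{lll}
\mathbf b_m=f(y_m,x),&c=\kappa+Q(x)&\text{for }\sigma_1,\\[2pt]
\mathbf b_m=f(y_m,x_0)+c_m,&c=Q(x_0)+2c_0&\text{for }\sigma_2.
\end{array}
\]
For $\sigma_2$ the pair $(\mathbf b,c)$ is uniform and independent of $\sigma$. By induction on $i$, the matrix $G$ is therefore a uniformly random symmetric $i\times i$ matrix when $B=0$, and Corollary~\ref{cor:symmetric} gives \eqref{eq:start}.

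For the recursions we condition on $\sigma$ and compare $\sigma_1$ with $\sigma_2$.
\begin{itemize}
\item Suppose that $\sigma$ is singular. The cofactor of $c$ is $\det G=0$, so the determinant of the bordered matrix depends only on $\mathbf b$. This vector is uniform for $\sigma_1$ too, because $V$ is non-singular and $y_1,\dots,y_k$ are linearly independent. Hence $w(\sigma_1)$ and $w(\sigma_2)$ have the same distribution.
\item Suppose that $\sigma$ is non-singular. For $\sigma_2$ the determinant is uniform in $\F_q$, so $\E|w(\sigma_2)|=1-t$ and $\E\,w(\sigma_2)=0$. On the other hand $\sigma_1=\sigma\perp\langle z+x'\rangle$, where $x'$ is the orthogonal projection of $x$ onto the non-singular $j$-space $U=\sigma^\perp\subseteq V$. Thus $w(\sigma_1)=w(\sigma)w(\kappa+Q(x'))$ with $x'$ uniform in $U$, and Corollary~\ref{cor:values} applies.

We have $w(U)=v/w(\sigma)$ and $w(U)w(\kappa)=v_+/w(\sigma)$. The first of these numbers is $\pm1$ if $j$ is even, and the second is $\pm1$ if $j$ is odd; in those cases it may be replaced by its inverse. So the pair $\big(\E|w(\sigma_1)|-\E|w(\sigma_2)|,\ \E\,w(\sigma_1)-\E\,w(\sigma_2)\big)$ equals
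\[
\left(t^{\frac j2+1}v^{-1}w(\sigma),\ t^{\frac j2}v_+\right)\text{ for even }j,\qquad\left(-t^{\frac{j+1}2}v_+^{-1}w(\sigma),\ -t^{\frac{j+1}2}v\right)\text{ for odd }j.
\]
\end{itemize}
Averaging over $\sigma$ gives \eqref{eq:even} and \eqref{eq:odd}.
\end{proof}

\begin{lemma}\label{lem:solution}
If $j$ is even, then
\begin{equation}\label{eq:N}
N_i(B)=S\left(\ce k,\fl s,j+1\right)+\od{k}\,\delta\,t^{\frac{n+s}2}S\left(\tfrac{k-1}2,\tfrac{s-1}2,j-1\right).
\end{equation}
If $j$ is odd, then
\begin{equation}\label{eq:D}
D_i(B)=\left(\ev{k}\,t^{\frac k2}-\od{s}\,w(A)\,t^{\frac{j+s}2}\right)S\left(\fl k,\fl s,j\right).
\end{equation}
\end{lemma}
\begin{proof}
Keep the notation of Lemma~\ref{lem:exchange}, let $B^{++}=B^+\perp\langle z'\rangle$ with $Q(z')\neq0$, and apply that lemma twice. For even $j$ this gives
\[
N_i(B^{++})=\left(N_{i+2}(B)-t^{\frac j2+1}v_+^{-1}D_{i+1}(B)\right)+t^{\frac j2+1}v_+^{-1}\left(D_{i+1}(B)+t^{\frac j2}v_+N_i(B)\right),
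\]
and for odd $j$ it gives
\[
D_i(B^{++})=\left(D_{i+2}(B)+t^{\frac{j+1}2}v_+N_{i+1}(B)\right)-t^{\frac{j+1}2}v_+\left(N_{i+1}(B)-t^{\frac{j+1}2}v_+^{-1}D_i(B)\right).
\]
The middle terms cancel. Writing $F=N$ for even $j$ and $F=D$ for odd $j$, we are left with
\[
F_i(B^{++})=F_{i+2}(B)+t^{j+1}F_i(B).
\]
Now put $b=\lfloor s/2\rfloor$. Remove $b$ pairs of vectors from an orthogonal basis of $B$, one pair at a time, and let $B_0$ be the span of what remains. Raising $i$ by $2$ raises $j$ by $2$, so induction on $b$ and Pascal's rule \eqref{eq:pascal} give
\begin{equation}\label{eq:iterate}
F_i(B)=\sum_{m=0}^b\gs bm{t^2}t^{m(j+1)}F_{i+2b-2m}(B_0).
\end{equation}

If $s$ is even, then $B_0=0$ and $i+2b=k$, and inserting \eqref{eq:start} gives the result. Note that the second term of \eqref{eq:N} vanishes in this case: if $k$ is odd, then so is $r=j-k+s$, and $\delta=0$.

If $s$ is odd, then $\dim B_0=1$ and $i+2b=k-1$. Lemma~\ref{lem:exchange}, with $0$, $k-1-2m$ and $j+s-1-2m$ in the roles of $B$, $i$ and $j$, gives
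\begin{align*}
N_{k-1-2m}(B_0)&=p_{\lceil k/2\rceil-m}+\od{k}\,w(A)^{-1}t^{\frac{n+s}2-2m}p_{(k-1)/2-m}&&(j\text{ even}),\\
D_{k-1-2m}(B_0)&=\left(\ev{k}\,t^{\frac k2}-w(A)\,t^{\frac{j+s}2}\right)t^{-m}p_{\lfloor k/2\rfloor-m}&&(j\text{ odd}).
\end{align*}
In the first line, if $k$ is odd, then $r$ is even and $w(A)^{-1}=\delta$. Inserting these values in \eqref{eq:iterate} gives \eqref{eq:N} and \eqref{eq:D}.
\end{proof}

We can now count the complements. We begin with even $j$, which includes \cite[Theorem~4.15 and Corollary~4.16]{dv2}.

\begin{theorem}\label{th:jeven}
Let $j$ be even, $k=n-j$ and $b=\lfloor\frac{s-1}2\rfloor$. Then $\pi$ has exactly $\frac12q^{jk}(N+\mu T)$ non-singular complements of perp type $\mu\in\{\pm1\}$. Here $N$ is the right-hand side of \eqref{eq:N}, and
\[
T=\left(t^{\frac j2}+\eps t^{\frac k2}-\lambda t^{\frac{j+s}2}\right)S\left(\fl k,b,j+1\right)+\eps\lambda\,t^{\frac{n+j+s}2-1}S\left(\tfrac k2-1,b,j-1\right)
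\]
if $s\geq1$, while $T=\eps t^{k/2}p_{k/2}$ if $s=0$. In particular, if $k$ is odd, then $\gamma_{(i,j,\delta,\lambda),(n,0),(k,0),0}=q^{jk}N$.
\end{theorem}
\begin{proof}
A non-singular complement $\sigma$ has perp type $w(\sigma^\perp)=w(\sigma^\perp)^{-1}=w(\sigma)/w(V)$. So we have to show that $T=D_i(B)/w(V)$. Since $j$ is even and $w(V)=w(A)w(B)$, we have
\[
\ev{k}/w(V)=\eps,\qquad\ev{s}\,w(A)/w(V)=\lambda,\qquad\ev{k}\,\delta=\eps\lambda.
\]
For $s=0$ the claim follows from \eqref{eq:start}. For $s\geq1$ write $B=B'\perp\langle z\rangle$. By \eqref{eq:even},
\[
D_i(B)/w(V)=D_{i+1}(B')/w(V)+t^{\frac j2}N_i(B').
\]
In the two terms on the right, the parameters $(j,k,s)$ have become $(j+1,k,s-1)$ and $(j,k-1,s-1)$. Hence \eqref{eq:D} and \eqref{eq:N} give
\begin{align*}
D_{i+1}(B')/w(V)&=\left(\eps t^{\frac k2}-\lambda t^{\frac{j+s}2}\right)S\left(\fl k,b,j+1\right),\\
N_i(B')&=S\left(\fl k,b,j+1\right)+\eps\lambda\,t^{\frac{n+s}2-1}S\left(\tfrac k2-1,b,j-1\right).\qedhere
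\end{align*}
\end{proof}

The polarity turns this into \cite[Theorem~4.12]{dv2}.

\begin{corollary}\label{cor:keven}
Let $k=n-j$ be even, $\zeta\in\{\pm1\}$ and $b=\lfloor\frac{r-1}2\rfloor$. Then $\gamma_{(i,j,\delta,\lambda),(n,\eps),(k,\zeta),\eps}=\frac12q^{jk}(N^*+\zeta T^*)$, where
\begin{align*}
N^*&=S\left(\ce j,\fl r,k+1\right)+\od{j}\,\lambda\,t^{\frac{n+r}2}S\left(\tfrac{j-1}2,\tfrac{r-1}2,k-1\right),\\
T^*&=\left(t^{\frac k2}+\eps t^{\frac j2}-\delta t^{\frac{k+r}2}\right)S\left(\fl j,b,k+1\right)+\delta\eps\,t^{\frac{n+k+r}2-1}S\left(\tfrac j2-1,b,k-1\right),
\end{align*}
except that $T^*=\eps t^{j/2}p_{j/2}$ if $r=0$.
\end{corollary}
\begin{proof}
The map $\sigma\mapsto\sigma^\perp$ is a bijection from the non-singular complements of $\pi$ of type $\zeta$ to the non-singular complements of $\pi^\perp$ of perp type $\zeta$. Apply Theorem~\ref{th:jeven} to $\pi^\perp$; this interchanges $(j,r,\delta)$ and $(k,s,\lambda)$.
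\end{proof}

\begin{example}\label{ex:conic}
Let $i=0$, $j=3$, $k=2$ and $\zeta=1$, so that we count the secant lines of a parabolic quadric $\mathcal Q(4,q)$ that miss a conic plane of perp type $\lambda$. Here $N^*=S(2,1,3)+\lambda t^4S(1,1,1)=1-t+\lambda t^4$ and $T^*=tS(1,1,3)=t-t^2+t^4$. The number of lines is $\frac12q^2(q^4-q^2+1+\lambda)$, in agreement with \cite[Example~4.13]{dv2}.
\end{example}

The remaining complementary case is \cite[Theorem~4.19]{dv2}.

\begin{theorem}\label{th:odd}
Let $j$ and $k=n-j$ be odd, and let $b=\lfloor\frac{s-1}2\rfloor$. If $s\geq1$, then
\[
\gamma_{(i,j,\delta,\lambda),(n,\eps),(k,0),\eps}=q^{jk}\left(S\left(\tfrac{k+1}2,b,j+2\right)+t^{\frac n2}\left(\delta t^{\frac s2}-\eps+\delta\eps t^{\frac r2}\right)S\left(\tfrac{k-1}2,b,j\right)\right).
\]
If $s=0$, then this number is $q^{jk}p_{(k+1)/2}$.
\end{theorem}
\begin{proof}
The number is $q^{jk}N_i(B)$, so the case $s=0$ is \eqref{eq:start}. Otherwise write $B=B'\perp\langle z\rangle$. As $w(V)=\eps=\pm1$, equation \eqref{eq:odd} reads $N_i(B)=N_{i+1}(B')-\eps t^{(j+1)/2}D_i(B')$. Since $r\equiv s\pmod2$, we have $\ev{s}\,w(A)=\delta$. So \eqref{eq:N} and \eqref{eq:D} give
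\begin{align*}
N_{i+1}(B')&=S\left(\tfrac{k+1}2,b,j+2\right)+\delta t^{\frac{n+s}2}S\left(\tfrac{k-1}2,b,j\right),\\
D_i(B')&=\left(t^{\frac{k-1}2}-\delta t^{\frac{j+s-1}2}\right)S\left(\tfrac{k-1}2,b,j\right).
\end{align*}
The formula follows, because $2j+s=n+r$.
\end{proof}

Finally we drop the assumption $k=n-j$ and obtain \cite[Theorem~4.22]{dv2}, with every factor explicit.

\begin{theorem}\label{th:general}
Let $0\leq k\leq n-j$, and let $\zeta,\eta\in\{0,\pm1\}$ with $k-\zeta$ and $j+k-\eta$ odd. If $k<i$, then $\gamma_{(i,j,\delta,\lambda),(n,\eps),(k,\zeta),\eta}=0$. Otherwise
\[
\gamma_{(i,j,\delta,\lambda),(n,\eps),(k,\zeta),\eta}=
\begin{cases}
\beta(\delta\eta,\eps\eta)\,\Gamma(\delta\eta)&\text{if $j+k$ is even,}\\
2\beta(0,0)\,\Gamma(0)&\text{if $j+k$ is odd and $j-i$ is even,}\\
\sum_{\nu\in\{\pm1\}}\beta(\nu,\lambda\nu)\,\Gamma(\nu)&\text{if $j+k$ and $j-i$ are odd.}
\end{cases}
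\]
Here $\beta$ is as in Lemma~\ref{lem:beta}, and $\Gamma(\nu)=\gamma_{(i,j,\delta,\nu),(j+k,\eta),(k,\zeta),\eta}$ is given by Corollary~\ref{cor:keven} if $k$ is even, by Theorem~\ref{th:jeven} if $k$ is odd and $j$ is even, and by Theorem~\ref{th:odd} if $k$ and $j$ are odd.
\end{theorem}
\begin{proof}
Sort the spaces $\sigma$ by their span $\tau=\pi+\sigma$. A non-singular $(j+k)$-space $\tau\supseteq\pi$ of type $\eta$ arises from exactly $\Gamma(\nu)$ of them, where $\nu$ is the perp type of $\pi$ in $\tau$. In the first two cases $\nu=\delta\eta$, by the observation after \eqref{eq:normal}. The spaces $\tau$ are counted in Lemma~\ref{lem:beta}.
\end{proof}

\begin{example}
Let $i=0$, $j=3$, $k=2$, $\zeta=1$ and $n=6$. Then $\lambda=0$ and $\beta(\nu,0)=\frac12q(q+\nu)$. With Example~\ref{ex:conic} we get $\gamma=\sum_\nu\frac14q^3(q+\nu)(q^4-q^2+1+\nu)=\frac12q^3(q^5-q^3+q+1)$, in agreement with \cite[Example~4.23]{dv2}.
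\end{example}

\section{The proportion of disjoint pairs with a non-singular span}\label{sec:proportion}

For completeness we deduce the answer to the original question, as in \cite[Theorem~5.2]{dv2}. Lemma~\ref{lem:beta}, applied to $\pi=0$, shows that for $k-\zeta$ odd the number of non-singular $k$-spaces of type $\zeta$ in $V$ is
\[
\alpha_{k,\zeta}=\frac{q^{k(n-k)}}{1+\zeta^2}\cdot\frac{u_n}{u_ku_{n-k}}\cdot\frac{(1+\zeta t^{k/2})(1+\eps\zeta t^{(n-k)/2})}{1+\eps t^{n/2}}.
\]

\begin{corollary}
Let $j,k\geq1$ and $j+k\leq n$, and let $\delta,\zeta,\eta\in\{0,\pm1\}$ with $j-\delta$, $k-\zeta$ and $j+k-\eta$ odd. Consider the pairs formed by a non-singular $j$-space of type $\delta$ and a non-singular $k$-space of type $\zeta$ in $V$. The proportion of these pairs that span a non-singular $(j+k)$-space of type $\eta$ is
\[
\frac{\gamma_{(0,j,\delta,\delta\eps),(n,\eps),(k,\zeta),\eta}}{\alpha_{k,\zeta}}\quad(nj\text{ even}),\qquad
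\sum_{\lambda\in\{\pm1\}}\frac{1+\lambda t^{\frac{n-j}2}}{2}\cdot\frac{\gamma_{(0,j,0,\lambda),(n,0),(k,\zeta),\eta}}{\alpha_{k,\zeta}}\quad(nj\text{ odd}).
\]
\end{corollary}
\begin{proof}
Average $\gamma/\alpha_{k,\zeta}$ over the $j$-spaces. If $nj$ is even, they all have perp type $\delta\eps$. If $nj$ is odd, then $\alpha_{n-j,\lambda}$ of them have perp type $\lambda$, which is a proportion $\frac12(1+\lambda t^{(n-j)/2})$.
\end{proof}

\appendix

\section{Appendix: comparison of the formulae}\label{ap:dictionary}

The formulae of \cite{dv2} are written with $\chi_{1,a}(q)=\prod_{m=1}^a(q^{2m-1}-1)=q^{a^2}p_a$ and $\gs bm{q^2}=q^{2m(b-m)}\gs bm{t^2}$. Comparing summands gives
\[
\Sigma(a,b,c):=\sum_{m=0}^b\chi_{1,a-m}(q)\gs bm{q^2}q^{m(m+c)}=q^{a^2}S(a,b,\ell),\qquad\text{where }\ell=2a-2b-c.
\]
Apart from a factor $\frac12$ in Theorems~4.12 and~4.15, each formula of \cite{dv2} for complements is $q^{jk-a_0^2}$ times a sum of terms $K\,\Sigma(a,b,c)$. Here $a_0=\lceil j/2\rceil$ in Theorem~4.12, and $a_0=(k+1)/2$ in Theorems~4.15 and~4.19. Such a term therefore contributes $q^{jk}K'S(a,b,\ell)$, with $K'=Kq^{a^2-a_0^2}$. The table lists the terms in the order in which they appear in \cite{dv2}; in the fifth row the summation index has been shifted by one.

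\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.6}
\setlength{\arraycolsep}{3.5pt}
$\begin{array}{l|cccc|cc}
\text{Theorem}&K&a&b&c&K'&\ell\\\hline
4.12&1&\ce j&\fl r&1-s-\delta^2-\eps^2&1&k+1\\
&\zeta q^{(1-\eps^2)j-\frac k2}&\fl j&\fl{r-1}&\delta^2+\eps^2-s-1&\zeta t^{\frac k2}&k+1\\
&-\delta\zeta q^{(1-\eps^2)j-\frac{k+r}2}&\fl j&\frac r2-1&\eps^2-s&-\delta\zeta t^{\frac{k+r}2}&k+1\\
&\eps\zeta q^{-\frac j2}&\frac j2&\fl{r-1}&\delta^2-s&\eps\zeta t^{\frac j2}&k+1\\
&\delta\eps\zeta q^{-\frac i2-s}&\frac j2-1&\frac r2-1&1-s&\delta\eps\zeta t^{\frac{n+k+r}2-1}&k-1\\
&\od{j}\,\lambda q^{-\frac s2}&\frac{j-1}2&\frac{r-1}2&1-s&\od{j}\,\lambda t^{\frac{n+r}2}&k-1\\\hline
4.15,&1&\frac{k+1}2&\frac{s-1}2&1-r&1&j+1\\
i\text{ even}&\mu q^{k-\frac j2}&\frac{k-1}2&\frac{s-1}2&-1-r&\mu t^{\frac j2}&j+1\\
&\delta q^{-\frac r2}&\frac{k-1}2&\frac{s-1}2&1-r&\delta t^{\frac{n+s}2}&j-1\\\hline
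4.15,&1&\frac{k+1}2&\frac s2&-r&1&j+1\\
i\text{ odd}&\mu q^{k-\frac j2}(1-\lambda q^{-\frac s2})&\frac{k-1}2&\frac s2-1&-r&\mu(t^{\frac j2}-\lambda t^{\frac{j+s}2})&j+1\\\hline
4.19&1&\frac{k+1}2&\fl{s-1}&\delta^2-r&1&j+2\\
&\delta q^{-\frac r2}-\eps q^{\frac{k-j}2}(1-\delta q^{-\frac r2})&\frac{k-1}2&\fl{s-1}&\delta^2-r&t^{\frac n2}(\delta t^{\frac s2}-\eps+\delta\eps t^{\frac r2})&j
\end{array}$
\end{center}

These are exactly the terms of Corollary~\ref{cor:keven}, of Theorem~\ref{th:jeven} with $k$ odd, and of Theorem~\ref{th:odd}. The value $b=-1$ occurs when $r=0$ in Theorem~4.12 and when $s=0$ in Theorems~4.15 and~4.19. There \cite{dv2} uses empty sums and the conventions $\gs{-1}{0}{q^2}=1$ and $\gs{-1}{-1}{q^2}=0$, which give the values that we stated separately. Lastly, the factors $\beta$ in \cite[Theorem~4.22]{dv2} are by definition the numbers counted in Lemma~\ref{lem:beta}.

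\end{document}
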